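\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tdisc}{T_{\textnormal{disc}}}
\newcommand{\Tfat}{T_{\textnormal{fat}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{idea}{Idea of the proof of Theorem~\ref{main}}

\title[A short proof of non-fattening]
{A short proof of non-fattening at singularities of mean convex type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hershkovits and White that the inner,
outer and level set flows of a closed hypersurface in $\RR^{n+1}$ agree as long
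as all singularities are of mean convex or mean concave type. We measure the gap
between the inner and outer flows where both are smooth, and we show by the
maximum principle that, for a short time, it is at most half of itself. The proof
uses no arrival time function, no gluing of barriers, and no Brakke flows.
\end{abstract}

\maketitle

\section{Introduction}

Weak solutions allow a geometric flow to continue past its singularities, but
often at the price of uniqueness. For mean curvature flow, the loss can be read
off from the level set flow of \cite{ES91,CGG91}. A closed, embedded hypersurface
has an outermost and an innermost evolution, and its level set flow consists of
these two together with everything between them. Once a singularity has formed,
the two may come apart and the level set flow may fatten, that is, acquire
interior points.

This never happens to a mean convex surface \cite{ES91,Whi00}, because its flow
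is trapped between its own translates in time. Hershkovits and White \cite{HW20}
proved that the surface need only move in one direction near each singularity.
Combined with the mean convex neighborhood theorems of \cite{CHH22,CHHW22,BL25},
their result gives uniqueness of the flow through cylindrical singularities.

The proof in \cite{HW20} has two parts. The first shows that a point at which the
flow is smooth backward in time is also smooth forward in time. For this, the
outer flow is realized as the support of a unit-regular Brakke flow, by elliptic
regularization \cite{Ilm94}. The second part constructs global barriers. The
monotone motion near the singularities is extended into the future, its arrival
time function is shown to be continuous, that function is glued to the signed
distance from the regular part, and the result is corrected so that its superlevel
sets are weak set flows. The recent free boundary version of Bao and Haslhofer
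\cite{BH26} follows the same plan, and we know of no proof that departs from it.

In this paper we replace the second part by two inequalities between two numbers,
and the first part by a direct application of pseudolocality for smooth flows.
Several ingredients are taken over from \cite{HW20}: the statement of forward
regularity, the division into a regular region and a monotone region, the fact
that the speed is nonzero on their overlap, and the use of time translation in the
monotone region. The way we play the two regions against each other is borrowed
from the maximum principle proof of convergence of the Schwarz alternating method
(see \cite{Lio89}). Passing estimates to the level set flow from smooth flows in
one higher dimension is also a known device \cite{ES91,HK17}.

The standard results that we quote are stated in Appendix~\ref{appendix}. No
result of \cite{HW20} is used.

\section{The main result}

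We begin by recalling the setting and the terminology of \cite{HW20}. Let
$M\subseteq\RR^{n+1}$ be a compact, smoothly embedded hypersurface, bounding the
compact region $U$, and put $U'=\overline{U^c}$. Write $F_t$ for level set flow,
set $U(t)=F_t(U)$ and $U'(t)=F_t(U')$, and denote by $\UU$ and $\UU'$ the subsets
of $\RR^{n+1}\times[0,\infty)$ that these flows sweep out. The {\bf outer} and
{\bf inner} flows are the time slices of the relative boundaries:
\[
  M(t)=\{x:(x,t)\in\partial\UU\},\qquad M'(t)=\{x:(x,t)\in\partial\UU'\}.
\]

All of these sets can be described by one function. Let $u$ be the viscosity
solution of
\begin{equation}\label{eq:lse}
  \partial_t u=|\nabla u|\,\Div\left(\frac{\nabla u}{|\nabla u|}\right)
\end{equation}
with continuous initial values that are positive inside $M$, negative outside $M$,
and constant outside a compact set. Then
\[
  \UU=\{u\ge0\},\qquad \UU'=\{u\le0\},\qquad F_t(M)=\{u(\cdot,t)=0\}.
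\]
So $\partial\UU$ consists of the zeros of $u$ that are limits of spacetime points
where $u<0$, and $\partial\UU'$ of the zeros that are limits of points where $u>0$.

\begin{definition}
The {\bf discrepancy time} $\Tdisc$ is the infimum of the times $t>0$ at which
$M(t)=M'(t)=F_t(M)$ fails. The {\bf fattening time} $\Tfat$ is the infimum of the
times at which $F_t(M)$ has an interior point.
\end{definition}

The three flows agree with the classical flow while it exists, so $\Tdisc>0$.
They still agree at the discrepancy time:
\begin{equation}\label{eq:agree}
  M(t)=M'(t)=\{u(\cdot,t)=0\}\qquad\text{for } 0<t\le\Tdisc .
\end{equation}
Indeed, if $x\in F_t(M)$, then comparison with shrinking balls gives
$\dist(x,F_s(M))^2\le 2n(t-s)$ for $s<t$. Hence $(x,t)$ is a limit of points of
the closed set $\partial\UU\cap\partial\UU'$.

\begin{definition}
Let $T>0$ and $p\in M(T)$. We call $p$ {\bf backwardly regular} if, for some
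$\eps>0$, the sets $M(t)\cap\BB(p,\eps)$, $t\in[T-\eps,T]$, form a smooth mean
curvature flow of embedded hypersurfaces. Otherwise $p$ is
{\bf backwardly singular}. We say that $p$ has {\bf mean convex type} if, for some
$\eps>0$,
\[
  U(t)\cap\BB(p,\eps)\subseteq U(s)\setminus M(s)
  \qquad\text{whenever } T-\eps\le s<t\le T,
\]
and {\bf mean concave type} if, for some $\eps>0$,
\[
  U(s)\cap\BB(p,\eps)\subseteq U(t)\setminus M(t)
  \qquad\text{whenever } T-\eps\le s<t\le T.
\]
\end{definition}

\begin{theorem}[Hershkovits--White]\label{main}
Let $M$ be a compact, smoothly embedded hypersurface in $\RR^{n+1}$, and let $T$
be a finite time with $0<T\le\Tdisc$. If each backwardly singular point of $M(T)$
has mean convex type or mean concave type, then $T<\Tdisc$.

In other words, if $\Tdisc$ is finite, then $M(\Tdisc)$ contains a backwardly
singular point of neither type.
\end{theorem}

The two types may occur together, and the hypothesis concerns only times $t\le T$.

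\begin{remark}
If $F_t(M)$ contains a ball, then $u$ vanishes on the open spacetime region swept
out by that ball as it shrinks, and this region misses $\partial\UU$. Thus
$\Tdisc\le\Tfat$. It follows from the theorem that $T<\Tfat$ if every backwardly
singular point at every time $t\le T$ has one of the two types.
\end{remark}

\begin{idea}
Away from the singularities, $M(t)$ and $M'(t)$ remain smooth for
$T\le t\le T+\delta$, so we can measure the gap between them. Let $a_1$ be the
largest gap outside a small neighborhood of the singular set, and let $a_2$ be the
largest gap outside a bigger neighborhood. The gap starts from zero and solves a
linear parabolic equation, so
\[
  a_2\le C\delta\,a_1 .
\]
Along the edge of a still bigger neighborhood, the surfaces move with speed
bounded away from zero. There, a time lag comparable to $a_2$ makes the inner and
outer flows change order. By avoidance, the same lag makes them change order
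throughout the neighborhood, however singular they are. Where $a_1$ is measured
the speed is bounded above, so
\[
  a_1\le C a_2 .
\]
For small $\delta$, the gap therefore vanishes. Then every small lag works, which
rules out discrepancy near the singularities as well.
\end{idea}

\begin{proof}[Proof of Theorem~\ref{main}]
Relabel time so that $T=0$. Let $S$ be the compact set of backwardly singular
points of $M(0)$, and let $S_+$ and $S_-$ be its subsets of mean convex and of mean
concave type. These are relatively open and cover $S$. They are disjoint, because
for small $s<0$ a point of $S_+$ lies in $U(s)$ and a point of $S_-$ does not.
Hence both are compact. By~\eqref{eq:agree}, there are $r,\eps>0$ such that
$\dist(S_+,S_-)>10r$ and such that, for either choice of sign,
\begin{equation}\label{eq:monotone}
  \pm u(x,t)\ge0\ \Longrightarrow\ \pm u(x,s)>0
  \qquad\text{if }\dist(x,S_\pm)<5r,\ \ -\eps\le s<t\le0 .
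\end{equation}
(For $S_-$ this is the contrapositive of the definition. The distance to the empty
set is $\infty$.)

The set $M(0)\setminus S$ is a smooth hypersurface. It contains the compact sets
\[
  \Sigma_j=\{p\in M(0):\dist(p,S)\ge jr\},\qquad j=1,2,
\]
and the precompact, relatively open set $\Sigma=\{p\in M(0):\dist(p,S)>r/2\}$.
Lemma~\ref{forward} below shows that, near each point of $\overline\Sigma$ and for
small $|t|$, the regions $U(t)$ and $U'(t)$ are bounded by smooth mean curvature
flows, which coincide for $t\le0$. We write these flows as normal graphs over
$\Sigma$, using the unit normal $\nu$ that points out of $U(0)$. By the implicit
function theorem and compactness, we obtain $\rho\in(0,r)$, $\tau\in(0,\eps)$ and
smooth functions $f,f':\Sigma\times[-\tau,\tau]\to(-\rho,\rho)$ such that
$(p,z)\mapsto p+z\nu(p)$ embeds $\Sigma\times(-\rho,\rho)$ and, on that set,
\begin{equation}\label{eq:graphs}
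\begin{aligned}
  u(p+z\nu(p),t)\ge0\ &\Longleftrightarrow\ z\le f(p,t),\\
  u(p+z\nu(p),t)\le0\ &\Longleftrightarrow\ z\ge f'(p,t).
\end{aligned}
\end{equation}
The {\bf gap} $v=f-f'$ is nonnegative and vanishes for $t\le0$. The functions $f$
and $f'$ solve the same quasilinear parabolic equation, which does not involve $t$
explicitly. Hence $v$ and $\partial_tf$ each solve a homogeneous linear parabolic
equation with smooth coefficients.

We now decrease $\tau$ twice. First, since $\{u=0\}$ is compact, we may assume that
the zeros of $u(\cdot,t)$ are at distance less than $\rho$ from $M(0)$ when
$|t|\le\tau$. Taking a nearest point of $M(0)$, we see that
\begin{equation}\label{eq:tube}
\begin{gathered}
  \text{if $u(x,t)=0$, $|t|\le\tau$ and $\dist(x,S)\ge3r$,}\\
  \text{then $x=p+z\nu(p)$ for some $p\in\Sigma_2$ and $|z|<\rho$.}
\end{gathered}
\end{equation}
Second, consider the points $p\in\Sigma$ with $\dist(p,S_\pm)<5r-\rho$.
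By~\eqref{eq:monotone} and~\eqref{eq:graphs}, $\pm f(p,\cdot)$ is strictly
decreasing on $[-\tau,0]$. The strong maximum principle for $\partial_tf$ then
gives $\pm\partial_tf(p,0)<0$. Also $\partial_tf'=\partial_tf$ at time $0$. So for
small enough $\tau$ there is a $\Lambda\ge1$ such that, on
$\Sigma_1\times[-\tau,\tau]$,
\begin{gather}
  |\partial_tf|,\ |\partial_tf'|\le\Lambda, \label{eq:upper}\\
  \pm\partial_tf,\ \pm\partial_tf'\le-1/\Lambda
     \qquad\text{where }\dist(p,S_\pm)\le4r. \label{eq:lower}
\end{gather}
Replacing $(u,\nu,f,f')$ by $(-u,-\nu,-f',-f)$ exchanges the roles of $S_+$ and
$S_-$ in \eqref{eq:monotone}--\eqref{eq:lower} and does not change $v$. Thus
whatever we deduce near $S_+$ has a counterpart near $S_-$.

For $0<\delta\le\tau$, let
\[
  a_j=\max_{\Sigma_j\times[0,\delta]}v,\qquad j=1,2,
\]
with $a_j=0$ if $\Sigma_j$ is empty. Since $v(\cdot,0)=0$, we may restrict
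attention to $\delta$ so small that $\Lambda a_2<\tau$.

\begin{claim}\label{small}
There is a constant $C$, independent of $\delta$, such that $a_2\le C\delta a_1$.
\end{claim}

\begin{proof}
Write the equation for $v$ as $\partial_tv=Lv$. Fix a smooth function $\zeta\ge0$
that equals $1$ where $\dist(\cdot,S)\le r$ and vanishes where
$\dist(\cdot,S)\ge2r$. Let $K$ be an upper bound for $|L\zeta|$ and $|L1|$ on
$\Sigma_1\times[0,\tau]$. On that set, $b=e^{Kt}(\zeta+Kt)$ satisfies
\[
  (\partial_t-L)b=e^{Kt}\bigl(K\zeta+(K-L\zeta)+Kt\,(K-L1)\bigr)\ge0 .
\]
We have $v=0$ at time $0$, and $b\ge1$ on the boundary of $\Sigma_1$ in $\Sigma$.
By the maximum principle, $v\le a_1b$ on $\Sigma_1\times[0,\delta]$. Since
$\zeta=0$ on $\Sigma_2$, the claim holds with $C=Ke^{K\tau}$.
\end{proof}

\begin{claim}\label{lag}
Suppose that $\Lambda a_2<k\le\tau$. Then
\[
  \pm u(x,t)\ge0\ \Longrightarrow\ \pm u(x,t-k)>0
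  \qquad\text{if }\dist(x,S_\pm)<3r,\ \ 0\le t\le\delta .
\]
\end{claim}

\begin{proof}
By symmetry it is enough to treat $P=\{x:\dist(x,S_+)<3r\}$. By the avoidance
principle (Lemma~\ref{avoidance}), applied to $u$ and its translate in time, we need
only check the implication on $\overline P\times\{0\}$ and on
$\partial P\times[0,\delta]$. On the first set it follows from~\eqref{eq:monotone}.

Suppose that it fails at $(x,t)\in\partial P\times[0,\delta]$, so that
$u(x,t)\ge0\ge u(x,t-k)$. Then $u(x,\cdot)$ has a zero in $[t-k,t]$. Since
$\dist(x,S)=3r$, \eqref{eq:tube} gives $x=p+z\nu(p)$ with $p\in\Sigma_2$ and
$|z|<\rho$. In particular $\dist(p,S_+)\le4r$. By~\eqref{eq:graphs},
$f'(p,t-k)\le z\le f(p,t)$. Together with~\eqref{eq:lower}, this yields
\[
  k/\Lambda\le f'(p,t-k)-f'(p,t)\le f(p,t)-f'(p,t)\le a_2,
\]
contrary to the choice of $k$.
\end{proof}

\begin{claim}\label{back}
$a_1\le\Lambda^2a_2$.
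\end{claim}

\begin{proof}
On $\Sigma_2$ we already have $v\le a_2$. So let $p\in\Sigma_1\setminus\Sigma_2$
and $t\in[0,\delta]$. By symmetry, we may assume that $\dist(p,S_+)<2r$. Then
$x=p+f(p,t)\nu(p)$ satisfies $\dist(x,S_+)<3r$ and $u(x,t)\ge0$. For
$\Lambda a_2<k\le\tau$, Claim~\ref{lag} gives $u(x,t-k)>0$. By~\eqref{eq:graphs}
and~\eqref{eq:upper},
\[
  f(p,t)<f'(p,t-k)\le f'(p,t)+\Lambda k .
\]
Now let $k\downarrow\Lambda a_2$.
\end{proof}

Fix $\delta$ with $C\Lambda^2\delta\le\frac12$. Claims~\ref{small} and~\ref{back}
give $a_2\le\frac12a_2$. Hence $a_2=0$, and Claim~\ref{lag} holds for every
$k\in(0,\tau]$.

Let $(x,t)$ be any zero of $u$ with $0<t<\delta$. If $\dist(x,S)\ge3r$, then
$x=p+z\nu(p)$ as in~\eqref{eq:tube}. Since $f(p,t)=f'(p,t)$, \eqref{eq:graphs} shows
that $u(\cdot,t)$ changes sign at $x$ along the normal line. If instead
$\dist(x,S_\pm)<3r$, we apply Claim~\ref{lag} at time $t$, and its contrapositive at
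time $t+k$, to get
\[
  \pm u(x,t-k)>0>\pm u(x,t+k)\qquad\text{for }0<k<\delta-t .
\]
In both cases $u$ takes both signs arbitrarily near $(x,t)$, so
$(x,t)\in\partial\UU\cap\partial\UU'$. Therefore $M(t)=M'(t)=\{u(\cdot,t)=0\}$ for
$0<t<\delta$, and $\Tdisc\ge\delta>0$.
\end{proof}

It remains to prove the lemma that gave us $f$ and $f'$. It is a local statement
about regular points, and mean convexity plays no role in it. We write
$C^m_R=\BB^m_R\times(-R,R)$, where $\BB^m_R$ is the open ball of radius $R$ about
the origin in $\RR^m$.

\begin{lemma}\label{forward}
Suppose that $0<T\le\Tdisc$ and that $p\in M(T)$ is backwardly regular. Then there
are Euclidean coordinates $x=(y,z)\in\RR^n\times\RR$ and smooth functions $g(y,t)$
and $g'(y,t)$, whose graphs move by mean curvature and coincide for $t\le T$, such
that
\[
  u\ge0\ \Longleftrightarrow\ z\le g(y,t),
  \qquad\qquad
  u\le0\ \Longleftrightarrow\ z\ge g'(y,t)
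\]
in a full spacetime neighborhood of $(p,T)$.
\end{lemma}

\begin{proof}
Move $(p,T)$ to the origin. By~\eqref{eq:agree}, after a rotation, the zeros of $u$
near the origin with $t\le0$ form a smooth graph $z=h(y,t)$ with $h(0,0)=0$ and
$\nabla h(0,0)=0$. On each side of this graph $u$ has constant sign. Both signs
occur, because the points of the graph with $t<0$ lie in
$\partial\UU\cap\partial\UU'$. Let $\eta$ and $\gamma$ be the constants of
Theorem~\ref{pseudolocality} for $m=n+1$. After a reflection and a parabolic
dilation, we may assume that on $C^n_3\times[-1,0]$ the function $u$ has the same
sign as $h-z$, and that $|h|+|\nabla h|\le\eta/2$ there.

We restart the flow at time $-\sigma$, where $\sigma=\gamma^2/2$. Choose a smooth
function $w_0$, constant outside a compact set, that has everywhere the same sign as
$u(\cdot,-\sigma)$ and that equals $h(y,-\sigma)-z$ on $C^n_2$. (Every open set is
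the positivity set of a smooth nonnegative function. A difference of two such
functions has the right sign, and patching with a partition of unity does not change
the sign.) Let $w$ be the solution of~\eqref{eq:lse} with $w(\cdot,-\sigma)=w_0$. By
Theorem~\ref{levelset}\,\eqref{item:sign}, $w$ has the same sign as $u$. Let $w_i$
and $\eps_i$ be as in Theorem~\ref{levelset}\,\eqref{item:approx}, and put
\[
  c_i=\eps_i+\sup_{C^n_1\times[-\sigma,\sigma]}|w_i-w|,
  \qquad
  \phi_i(y,s,z,t)=w_i(y,z,t)+c_i-\eps_is,
\]
where $s\in\RR$ is a new space variable. Note that $c_i\to0$.

The hypersurfaces $N_i(t)=\{\phi_i(\cdot,t)=0\}\subseteq\RR^{n+2}$ are the graphs of
$w_i/\eps_i$ translated in the $s$ direction, so they form a smooth mean curvature
flow. In $C^{n+1}_2$, the initial surface $N_i(-\sigma)$ is given by
\[
  z=h(y,-\sigma)+c_i-\eps_is .
\]
Thus for large $i$, Theorem~\ref{pseudolocality} applies with $z$ as the vertical
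direction. It shows that for $|t|\le\sigma$, the set $N_i(t)\cap C^{n+1}_\gamma$ is a
graph $z=G_i(y,s,t)$ with $|G_i|\le\gamma/2$. It also shows that a subsequence of the
$G_i$ converges smoothly on compact subsets of
$\BB^{n+1}_\gamma\times(-\sigma,\sigma)$ to a function $G$ whose graph moves by mean
curvature. The function $\phi_i$ is positive below the graph of $G_i$ and negative
above it, since this is so at time $-\sigma$ and each side is connected in spacetime.

Fix $(y,s,z)\in C^{n+1}_\gamma$ and $|t|<\sigma$. If $w(y,z,t)\ge0$, then
$\phi_i\ge\eps_i(1-s)>0$ at this point, so $z\le G(y,s,t)$. If $w(y,z,t)<0$, then
$\phi_i<0$ there for large $i$, so $z\ge G(y,s,t)$. Since $\{w\ge0\}$ is closed, it
follows that
\[
  w(y,z,t)\ge0\ \Longleftrightarrow\ z\le G(y,s,t).
\]
The left side does not involve $s$. Hence $G(y,s,t)=g(y,t)$ for a smooth function
$g$, and the graph of $g$ moves by mean curvature in $\RR^{n+1}$.

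The same argument with $-c_i$ in place of $c_i$ describes $\{w\le0\}$ and produces
$g'$. Both $g$ and $g'$ equal $h$ for $t\le0$.
\end{proof}

\appendix
\renewcommand{\thetheorem}{\thesection\arabic{theorem}}
\setcounter{theorem}{0}

\section{Level set flows and smooth graphs}\label{appendix}

Here we state the results quoted above. By a solution of~\eqref{eq:lse} we mean a
continuous viscosity solution. Each continuous initial function that is constant
outside a compact set gives rise to a unique solution that is constant outside a
compact subset of $\RR^{n+1}\times[0,\infty)$ \cite{ES91,CGG91}. The level set flow
defined by such solutions is the same as the one defined by avoidance of smooth flows
\cite[\S10]{Ilm94}.

\begin{theorem}[Evans--Spruck, Chen--Giga--Goto]\label{levelset}
Let $w$ and $\tilde w$ be solutions of~\eqref{eq:lse} of the kind just described.
\begin{enumerate}
\item\label{item:sign}
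If $w(\cdot,0)$ and $\tilde w(\cdot,0)$ have everywhere the same sign (positive, zero
or negative) and are negative near infinity, then $w$ and $\tilde w$ have everywhere
the same sign.
\item\label{item:relabel}
If $\theta:\RR\to\RR$ is continuous, then $\theta\circ w$ is a solution.
\item\label{item:compare}
If $P$ is bounded and open, and if $w\le\tilde w$ on the parabolic boundary
$(\overline P\times\{0\})\cup(\partial P\times[0,\delta])$, then $w\le\tilde w$ on
$P\times[0,\delta]$.
\item\label{item:approx}
If $w(\cdot,0)$ is smooth, then there are numbers $\eps_i\downarrow0$ and smooth
functions $w_i$ on $\RR^{n+1}\times[0,\infty)$ such that $w_i(\cdot,0)=w(\cdot,0)$,
the graph of $w_i/\eps_i$ moves by mean curvature in $\RR^{n+2}$, and $w_i\to w$
uniformly on compact sets.
\end{enumerate}
\end{theorem}

See \cite[\S5]{ES91} and \cite[\S7]{CGG91} for~\eqref{item:sign},
\cite[\S2]{ES91} for~\eqref{item:relabel}, \cite[\S4]{CGG91}
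for~\eqref{item:compare}, and \cite[\S4]{ES91} for~\eqref{item:approx}. We used the
comparison principle in the following geometric form.

\begin{lemma}[Avoidance]\label{avoidance}
Let $w$, $\tilde w$ and $P$ be as above. If the implication
$w\ge0\Rightarrow\tilde w>0$ holds on the parabolic boundary of $P\times[0,\delta]$,
then it holds on $P\times[0,\delta]$.
\end{lemma}

\begin{proof}
By compactness, there is a $c>0$ such that $w>-c$ implies $\tilde w\ge c$ on the
parabolic boundary. Let $\theta(s)=\max\{0,\min\{s,c\}\}$. Then
$\theta(w+c)\le\theta(\tilde w)$ on the parabolic boundary, and hence on
$P\times[0,\delta]$ by parts~\eqref{item:relabel} and~\eqref{item:compare} of
Theorem~\ref{levelset}. Where $w\ge0$, this says that $\tilde w\ge c$.
\end{proof}

\begin{theorem}[Pseudolocality and interior estimates]\label{pseudolocality}
For each $m$ there are $\eta,\gamma\in(0,1)$ with the following property. Let
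$t\in[0,1]\mapsto N(t)$ be a smooth mean curvature flow of properly embedded
hypersurfaces in $\RR^{m+1}$. Suppose that $N(0)\cap C^m_2$ is the graph of a
function $G_0$ on $\BB^m_2$ with $|G_0|+|\nabla G_0|\le\eta$. Then for
$0\le t\le\gamma^2$, the set $N(t)\cap C^m_\gamma$ is the graph of a function
$G(\cdot,t)$ on $\BB^m_\gamma$ with $|G|\le\gamma/2$ and $|\nabla G|\le1$. On each
compact subset of $\BB^m_\gamma\times(0,\gamma^2)$, each derivative of $G$ is bounded
by a constant that does not depend on the flow.
\end{theorem}

Up to a small vertical translation and a renaming of constants, the assertion that
the flow stays graphical is due to Ilmanen, Neves and Schulze
\cite[Theorem~1.5 and Remark~1.6(ii)]{INS19}. The local form stated here, which
assumes no area bound, is proved in detail in \cite[\S2.2]{Lah17}; see also
\cite{CY07}. The last assertion is the interior estimate of Ecker and Huisken
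\cite[\S3]{EH91}. The proof in \cite{INS19} rests on the local regularity theorem for
smooth flows \cite{Whi05}, which is also one of the inputs to \cite{HW20}.

\end{document}
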